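# An explicit colouring for the Axenovich–Winter theorem on poset Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axenovich and Winter proved that $R(P,Q_n)\ge n+\frac{n}{15\log n}$ for large $n$ if the poset $P$ contains $\Lambda$ or $V$, and that $R(P,Q_n)\le n+f(P)$ otherwise. We give a short, self-contained proof. The lower bound comes from a colouring defined by one formula. It uses no probability and no asymptotic estimates, and it holds for every $n\ge2$. A variant of the colouring gives the sharp constant: $R(\Lambda,Q_n)=n+(1+o(1))\,n/\log n$.

## 1. Introduction

All posets are finite and nonempty, and logarithms are to base 2. The Boolean lattice $Q_n$ consists of the subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. An *embedding* of posets is a map $\phi$ such that $a\le b$ if and only if $\phi(a)\le\phi(b)$. Its image is a *copy*. The *poset Ramsey number* $R(P,Q)$, introduced by Axenovich and Walzer [1], is the least $N$ such that every blue/red colouring of $Q_N$ contains a blue copy of $P$ or a red copy of $Q$.

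The poset $\Lambda$ consists of two incomparable elements and a third element above both. Its dual is $V$.

### Previous results

Grósz, Methuku and Tompkins [6] showed that
$$n+3\le R(Q_2,Q_n)\le n+(2+o(1))\frac{n}{\log n}$$
for large $n$. Axenovich and Winter then proved the following dichotomy.

**Theorem (Axenovich–Winter [2]).** *For every poset $P$ and all sufficiently large $n$, the following holds. If $P$ contains a copy of $\Lambda$ or $V$, then $R(P,Q_n)\ge n+\frac{n}{15\log n}$. Otherwise $R(P,Q_n)\le n+f(P)$, where $f(P)$ depends only on $P$.*

They state that their lower bound holds for $n\ge2^{535}$. They also proved $R(\Lambda,Q_n)\le n+(1+o(1))n/\log n$, and in [3] they extended this upper bound to the four-element N-shaped poset $\mathcal N$.

I know of no essentially different proof of the lower bound, and of no earlier improvement of the constant $1/15$. See [7] for a general account of the subject and [5] for recent progress on the diagonal number $R(Q_n,Q_n)$.

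### New results

The main contribution is a simpler proof of the Axenovich–Winter theorem, in the following stronger form.

**Theorem 1.** *Let $P$ be a poset and let $n\ge2$.*

*(a) If $P$ contains a copy of $\Lambda$ or $V$, then*
$$R(P,Q_n)>n+\frac{n}{6\lceil\log (2n)\rceil}\ge n+\frac{n}{15\log n}.$$

*(b) Otherwise $R(P,Q_n)\le n+2|P|-1$.*

The whole proof is in Sections 2 and 3, and it relies on no outside result. Section 4, which is not needed for Theorem 1, determines the best possible constant.

**Theorem 2.** *For all sufficiently large $n$,*
$$n+\frac{n}{\log n+6\log\log n}<R(\Lambda,Q_n)=R(V,Q_n)\le n+\left\lceil\frac{n}{\log n-2\log\log n}\right\rceil .$$

The lower bound is the new part of Theorem 2. It replaces $1/15$ by $1-o(1)$.

### Comparison with the original proof

The colouring in [2] places a blue tree, called a *shrub*, in $Q_{n+k}$ for every $k$-set $Y\subseteq[n+k]$. A duality theorem shows that the shrubs together meet every copy of $Q_n$. The main difficulty is to make different shrubs incomparable. In [2] this is done with random "frameworks", Chernoff's inequality, two successive union bounds and numerically tuned constants.

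We keep the plan of using one tree for each $Y$, and the device of recording a sequence by antichains in disjoint blocks. Both come from [2].

The new idea is that **every set in the tree of $Y$ spells out $Y$ itself, in blocks that avoid $Y$**. Incomparability of different trees then reduces to the inequality $2|Y\setminus Z|\le|Z\setminus Y|$, which fails for distinct sets of equal size. This replaces the entire probabilistic argument. The setting resembles coding for localized errors [4], where the encoder knows which positions may be corrupted and the decoder does not.

We also dispense with the duality theorem. Only its easy direction matters for the lower bound, and Step 2 below is a direct version of that direction. Step 2 begins with an observation of Axenovich and Walzer [1]. Part (b) follows the argument of [2], with a short proof of a chain lemma from [6].

## 2. Proof of Theorem 1(a)

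Put
$$w=\lceil\log (2n)\rceil\ge2,\qquad k=\left\lfloor \frac n{6w}\right\rfloor,\qquad N=n+k .$$
We colour $Q_N$ with no blue $\Lambda$ and no red $Q_n$.

### The colouring

Fix a sequence of $3k$ disjoint $2w$-element subsets of $[N]$, called *blocks*. We have $\binom{2w}{w}\ge2^w\ge 2n\ge N$. So in each block $D$ we can choose distinct $w$-element subsets $D(x)\subseteq D$, one for each $x\in[N]$. Call $D(x)$ the *name of $x$ in $D$*.

Let $Y=\{y_1<\dots<y_k\}$ be a $k$-subset of $[N]$. It meets at most $k$ blocks. Let $D_1,\dots,D_{2k}$ be the first $2k$ blocks disjoint from $Y$. A *list from $Y$* is a possibly empty sequence $\sigma=(s_1,\dots,s_j)$ of distinct elements of $Y$. For such a list define
$$
B(Y,\sigma)=\underbrace{D_1(y_1)\cup\dots\cup D_k(y_k)}_{\text{names of the elements of }Y}\ \cup\ \underbrace{D_{k+1}(s_1)\cup\dots\cup D_{k+j}(s_j)}_{\text{names of the entries of }\sigma}\ \cup\ \{s_1,\dots,s_j\}.
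$$

**Colour all the sets $B(Y,\sigma)$ blue, and all other sets red.** (If $k=0$, the only blue set is $\varnothing$.)

All the names in the formula lie in blocks disjoint from $Y$, so
$$B(Y,\sigma)\cap Y=\{s_1,\dots,s_j\}.\tag{1}$$

### Step 1: there is no blue $\Lambda$

We claim that
$$B(Y,\sigma)\subseteq B(Z,\tau)\iff Y=Z\text{ and }\sigma\text{ is a prefix of }\tau.\tag{2}$$
By (2), the blue subsets of any blue set form a chain, which excludes a blue $\Lambda$.

The implication from right to left is clear. Suppose that $B(Y,\sigma)\subseteq B(Z,\tau)$, and let $y_i$ and $D_i$ be defined from $Y$ as above.

Consider any $y_i\in Y\setminus Z$. Its name $D_i(y_i)$ is contained in $B(Z,\tau)\cap D_i$. If $D_i$ were disjoint from $Z$, this intersection would be empty or the name of an element of $Z$. Neither can contain $D_i(y_i)$, since names are distinct $w$-sets. So $D_i$ meets $Z$, and the formula for $B(Z,\tau)$ puts no name in $D_i$. Hence $B(Z,\tau)\cap D_i\subseteq Z$. As $D_i$ is disjoint from $Y$, we obtain
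$$D_i(y_i)\subseteq Z\setminus Y\qquad\text{for every }y_i\in Y\setminus Z.$$
These names lie in different blocks, so
$$w\,|Y\setminus Z|\le|Z\setminus Y|=|Y\setminus Z|.$$
Since $w\ge2$, this forces $Y=Z$.

The two sets therefore use the same blocks $D_1,\dots,D_{2k}$. For each entry $s_i$ of $\sigma$, the inclusion $D_{k+i}(s_i)\subseteq B(Y,\tau)$ shows that $\tau$ has an $i$th entry and that this entry is $s_i$. This proves (2).

### Step 2: there is no red $Q_n$

Let $\phi\colon Q_n\to Q_N$ be an embedding. We find a blue set in its image.

For each $i\in[n]$ we have $\phi(\{i\})\not\subseteq\phi([n]\setminus\{i\})$, so we can pick
$$x_i\in\phi(\{i\})\setminus\phi([n]\setminus\{i\}).$$
By monotonicity, $x_i\in\phi(S)$ if and only if $i\in S$. In particular the $x_i$ are distinct, and $Y=[N]\setminus\{x_1,\dots,x_n\}$ has $k$ elements. For $A\subseteq[N]$ put
$$F(A)=\phi(\{i:x_i\in A\}).$$
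The map $F$ preserves inclusion, and $F(A)$ agrees with $A$ outside $Y$.

Choose a longest list $\sigma$ from $Y$ such that $B=B(Y,\sigma)$ satisfies $B\subseteq F(B)$. Such a list exists: for the empty list, $B$ is disjoint from $Y$ by (1), so $B\subseteq F(B)$.

Suppose that there is some $y\in F(B)\setminus B$. Then $y\in Y$, and $y$ does not occur in $\sigma$. Append $y$ to $\sigma$ and put $B'=B(Y,\sigma y)\supseteq B$. By (1),
$$B'\cap Y=(B\cap Y)\cup\{y\}\subseteq F(B)\subseteq F(B').$$
Since $B'$ and $F(B')$ agree outside $Y$, we get $B'\subseteq F(B')$. This contradicts the choice of $\sigma$. Hence $B=F(B)$, and this is a blue set in the image of $\phi$.

### Conclusion

The colouring has no blue $\Lambda$ and no red $Q_n$. Complementation reverses inclusion and $Q_n$ is self-dual, so complementing all sets gives a colouring with no blue $V$ and no red $Q_n$. Thus, if $P$ contains $\Lambda$ or $V$,
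$$R(P,Q_n)\ge n+k+1>n+\frac n{6w}.$$
Finally, $6w\le15\log n$. For $n=2$ this reads $12\le15$. For $n\ge3$ we have $\log n\ge4/3$, so $6w\le6\log n+12\le15\log n$. ∎

## 3. Proof of Theorem 1(b)

**Lemma 3** (Grósz–Methuku–Tompkins [6]; see also [1, 2]). *Suppose that a colouring of $Q_N$ has no red $Q_n$. Let $X\subseteq[N]$ have $n$ elements, and let $Y_0\subsetneq\dots\subsetneq Y_m\subseteq[N]\setminus X$. Then there are $X_0\subseteq\dots\subseteq X_m\subseteq X$ such that every set $X_i\cup Y_i$ is blue.*

*Proof.* For $S\subseteq X$, let $\ell(S)$ be the largest $\ell\in\{0,\dots,m+1\}$ for which there are $X_0\subseteq\dots\subseteq X_{\ell-1}\subseteq S$ with $X_i\cup Y_i$ blue for all $i<\ell$. The function $\ell$ is monotone in $S$.

Suppose that $\ell(X)\le m$. Then $S\mapsto S\cup Y_{\ell(S)}$ is an embedding of the lattice of subsets of $X$. Every set $S\cup Y_{\ell(S)}$ is red, since otherwise we could extend the sequence by taking $X_{\ell(S)}=S$. This gives a red $Q_n$, a contradiction. So $\ell(X)=m+1$. ∎

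Now let $P$ contain neither $\Lambda$ nor $V$, and put $p=|P|$. An element comparable to two incomparable elements would lie above both or below both, giving a $\Lambda$ or a $V$. So comparability is an equivalence relation on $P$. Hence $P$ is a union of at most $p$ mutually incomparable chains, each with at most $p$ elements.

Split $[n+2p-1]$ into an $n$-set $X$ and further points $y_1,\dots,y_{p-1},z_1,\dots,z_p$. Consider a colouring with no red $Q_n$. For each $j\in[p]$, apply Lemma 3 to the sets
$$Y_i=\{z_j,y_1,\dots,y_i\},\qquad 0\le i\le p-1.$$
We obtain a blue chain of $p$ sets, each meeting $\{z_1,\dots,z_p\}$ in exactly $\{z_j\}$. These $p$ chains are mutually incomparable, so their union contains a blue copy of $P$. This completes the proof of Theorem 1. ∎

## 4. The sharp constant: proof of Theorem 2

Complementation gives $R(\Lambda,Q_n)=R(V,Q_n)$. Let $n$ be large and write $L=\log n$.

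### Lower bound

Section 2 shows that, for any $k$, a family of sets $B(Y,\sigma)\subseteq[n+k]$ satisfying (1) and (2) gives $R(\Lambda,Q_n)\ge n+k+1$.

Spelling out $Y$ uses on the order of $n$ coordinates, although there are only $2^{o(n)}$ choices of $Y$. We now save space by giving $Y$ a short random label instead. Random labels also appear in [2]. The gain here comes from confining them all to one common set of $o(n)$ coordinates.

Put
$$k=\left\lfloor\frac n{L+6\log L}\right\rfloor,\qquad N=n+k,\qquad M=\binom Nk,\qquad t=2k+\lceil5\log M\rceil,\qquad b=\lceil L\rceil .$$
Since $\log M\le k\log(eN/k)=k(\log L+O(1))$, for large $n$ we have
$$t+kb\le k\,(L+5\log L+O(1))\le n.\tag{3}$$
Also
$$\binom b{\lfloor b/2\rfloor}\ge\frac{2^b}{b+1}\ge\frac n{L+2}\ge k.\tag{4}$$

For each $k$-set $Y\subseteq[N]$, independently choose a uniformly random subset $C_Y$ of $[t]\setminus Y$. Let $Y\ne Z$. Each of the at least $t-2k$ points of $[t]\setminus(Y\cup Z)$ lies in $C_Y\setminus C_Z$ with probability $1/4$, independently of the others. Since $(3/4)^5<1/4$,
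$$\Pr(C_Y\subseteq C_Z\cup Z)\le(3/4)^{t-2k}\le M^{-2}.$$
There are fewer than $M^2$ ordered pairs of distinct $k$-sets. We can therefore fix the labels so that
$$C_Y\not\subseteq C_Z\cup Z\qquad\text{whenever }Y\ne Z.\tag{5}$$

By (3), for each $Y$ we can choose disjoint $b$-element blocks $D^Y_1,\dots,D^Y_k$ in $[N]\setminus([t]\cup Y)$. By (4), in each block we can give the elements $y\in Y$ distinct names $D_i^Y(y)\subseteq D_i^Y$ of size $\lfloor b/2\rfloor$. For a list $\sigma=(s_1,\dots,s_j)$ from $Y$, define
$$B(Y,\sigma)=C_Y\cup D^Y_1(s_1)\cup\dots\cup D^Y_j(s_j)\cup\{s_1,\dots,s_j\}.$$

Property (1) and the right-to-left implication of (2) are clear. If $B(Y,\sigma)\subseteq B(Z,\tau)$, then
$$C_Y\subseteq B(Z,\tau)\cap[t]\subseteq C_Z\cup Z,$$
so $Y=Z$ by (5). Comparing names block by block then shows that $\sigma$ is a prefix of $\tau$. Thus (2) holds, and
$$R(\Lambda,Q_n)\ge n+k+1>n+\frac n{L+6\log L}.$$

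### Upper bound

We adapt the pigeonhole argument of [6]. Put $k=\lceil n/(L-2\log L)\rceil$. Then $k\ge n/L$, so for large $n$,
$$\log k!\ge k\log(k/e)\ge k\,(L-\log L-\log e)>n.$$

Split $[n+k]$ into an $n$-set $X$ and a $k$-set $Y$, and consider a colouring with no red $Q_n$. For each ordering of $Y$, apply Lemma 3 to its initial segments $\varnothing=Y_0\subsetneq\dots\subsetneq Y_k=Y$. This gives a blue chain whose top is one of the $2^n$ supersets of $Y$.

Since $k!>2^n$, two different orderings give chains with the same top. For some $0<i<k$, their initial segments of size $i$ differ. The corresponding members of the two chains are incomparable, and together with the common top they form a blue $\Lambda$. Hence $R(\Lambda,Q_n)\le n+k$. ∎

### Consequences

Both $\mathcal N$ and $Q_2$ contain $\Lambda$. Combining Theorem 2 with the upper bounds of [3] and [6] stated in the introduction gives
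$$R(\mathcal N,Q_n)=n+(1+o(1))\frac n{\log n}$$
and
$$n+(1-o(1))\frac n{\log n}\le R(Q_2,Q_n)\le n+(2+o(1))\frac n{\log n}.$$
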